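\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}[1]{\mathcal{C}_{#1}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title[Non-existence of almost contact metric types]{On the non-existence of certain types of almost contact metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Mart\'\i n Cabrera's non-existence theorem for types of almost contact metric structures. Each of its two parts is reduced to one contraction with the fundamental two-form. The first part is obtained in every dimension higher than three, with one hypothesis removed. The second part is obtained in every dimension higher than five, and an example shows that it is false in dimension five.
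\end{abstract}

\maketitle

\section{Introduction}

Chinea and Gonz\'alez-D\'avila \cite{CG} sorted almost contact metric structures according to which of the twelve components $\xi_{(i)}\in\cC{i}$ of the intrinsic torsion $\xi$ vanish. Not every combination occurs. Marrero \cite{Marrero} ruled out the strict type $\cC5\oplus\cC6$ on connected manifolds of dimension at least five, and Mart\'\i n Cabrera \cite[Theorem 4.1]{MC1} extended this to two families of types. The purpose of this note is to give a short proof of the latter theorem. Writing $\zeta$ for the Reeb vector field, $\eta$ for its dual one-form and $F$ for the fundamental two-form, we show the following (Theorem \ref{main}).
\vspace{1mm}

\textit{Let $M$ be a connected almost contact metric manifold of dimension $2n+1$.}

\noindent\textit{$(i)$ For $n>1$, a structure with $\xi_{(4)}=\xi_{(7)}=\xi_{(10)}=0$ and $\langle d\xi_\zeta\eta,F\rangle=0$ either has $\xi_{(6)}=0$, or is of type $\cC2\oplus\cC6\oplus\cC9\oplus\cC{12}$ with $\xi_{(6)}$ nowhere zero and $\xi_\zeta\eta=d\ln|d^*F(\zeta)|$.}
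\vspace{1mm}

\noindent\textit{$(ii)$ For $n>2$, a structure of type $\cC2\oplus\cC5\oplus\cC7\oplus\cC9$ with $(\xi_{(5)},\xi_{(7)})\neq(0,0)$ has $\xi_{(5)}=0$ or $\xi_{(7)}=0$ on all of $M$.}
\vspace{1mm}

This differs from the statement in \cite{MC1} in two respects. In (i), the assumption $(\xi_{(5)},\xi_{(6)})\neq(0,0)$ made there is not needed. Part (ii) is stated there for $n>1$, but \emph{it is false for $n=2$}: Example \ref{five} is a structure on $\mathbb R^5$ of strict type $\cC5\oplus\cC7$. So we prove the theorem in all the dimensions in which it holds. Proposition \ref{extra} describes what remains of (ii) for $n=2$, which includes the compact case.

The proof in \cite{MC1} expands $d^2\eta$ and $d^2F$ by means of the minimal connection and the twelve components of $\xi$, and rests on six of the resulting statements (Lemmas 3.1, 3.5, 3.9 and Propositions 3.6--3.8 there). The same technique yields further exclusions for $n>2$ in \cite[Theorem 6.1]{MC2}. None of those identities is used here, and no covariant derivative of $\xi$ is taken. A single contraction of $d^2\eta=0$ gives a linear differential equation for the function $d^*F(\zeta)$, which therefore vanishes everywhere or nowhere. In the second case the uncontracted identity collapses to $dF=0$, and this removes all the unwanted components together.

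The argument closest to ours is Olszak's proof of Marrero's theorem \cite[Proposition 5.8]{Olszak}, which differentiates the expressions for $d\eta$ and $dF$ of a structure of type $\cC5\oplus\cC6$ and contains that case of equation \eqref{ode} below. The general equation \eqref{ode}, the idea of differentiating it once more, and the description of the components of $d\eta$ and $dF$ are in \cite{MC1}. Part (ii) is an instance of the classical argument, usually attributed to Libermann \cite{Libermann}, that $d\omega=\lambda\wedge\omega$ forces $d\lambda=0$ when the two-form $\omega$ has rank at least six.

\section{Preliminaries}

Let $(\varphi,\zeta,\eta,\langle\cdot,\cdot\rangle)$ be an \textit{almost contact metric structure} on a manifold $M$ of dimension $2n+1$, $n>1$, so that
$$
\varphi^2=-I+\eta\otimes\zeta,\qquad \eta(\zeta)=1,\qquad
\langle\varphi X,\varphi Y\rangle=\langle X,Y\rangle-\eta(X)\eta(Y).
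$$
We keep the conventions of \cite{MC1}. Thus $F=\langle\cdot,\varphi\,\cdot\rangle$ and, if $\nabla$ is the Levi-Civita connection, $d\eta(X,Y)=(\nabla_X\eta)(Y)-(\nabla_Y\eta)(X)$ and $dF$ is the cyclic sum of $\nabla F$. From now on $X,Y,Z$ lie in $H=\ker\eta$, and $e_1,\dots,e_{2n}$ is an orthonormal basis of $H$. Forms on $H$ are identified with \textit{horizontal} forms, those annihilated by the interior product with $\zeta$. A bilinear form $b$ on $H$ is \textit{Hermitian} if $b(\varphi\,\cdot,\varphi\,\cdot)=b$ and \textit{anti-Hermitian} if $b(\varphi\,\cdot,\varphi\,\cdot)=-b$.

We recall the definition of the twelve components \cite{CG}. The intrinsic torsion satisfies $\nabla F=-\xi F$ and $\nabla\eta=-\xi\eta$, and its components are identified with those of $\nabla F$. Differentiating $F(\zeta,\cdot)=0$ along an arbitrary vector $W$ gives
\begin{equation}\label{mixed}
(\nabla_WF)(\zeta,Y)=-(\nabla_W\eta)(\varphi Y).
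\end{equation}
Hence $\nabla F$ amounts to the following four tensors on $H$.

\begin{enumerate}
\item[1.] The tensor $A(X,Y,Z)=(\nabla_XF)(Y,Z)$, which is anti-Hermitian in $Y,Z$. Its four Gray--Hervella components \cite{GH} are $\xi_{(1)},\dots,\xi_{(4)}$. The module $\cC2$ is defined by the vanishing of the cyclic sum of $A$, and $\cC1\oplus\cC2\oplus\cC3$ by $\sum_iA(e_i,e_i,\cdot)=0$.

\item[2.] The tensor $B(X,Y)=(\nabla_X\eta)(Y)$. It splits as $B_5+\dots+B_{10}$, with $B_i$ representing $\xi_{(i)}$, according to the table
$$
\begin{array}{l|cc}
 & \text{Hermitian} & \text{anti-Hermitian}\\ \hline
\text{symmetric} & B_5+B_8 & B_9\\
\text{skew-symmetric} & B_6+B_7 & B_{10}
\end{array}
$$
Here $B_8$ is trace-free, $B_7$ is orthogonal to $F$, and
$$
B_5=\tfrac f2\langle\cdot,\cdot\rangle_{|H},\qquad B_6=\tfrac a2F,\qquad\text{where}\quad
f=-\tfrac1n\,d^*\eta,\quad a=\tfrac1n\,d^*F(\zeta).
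$$

\item[3.] The anti-Hermitian two-form $D(X,Y)=(\nabla_\zeta F)(X,Y)$, representing $\xi_{(11)}$.

\item[4.] The one-form $\beta=\xi_\zeta\eta=-\nabla_\zeta\eta$, representing $\xi_{(12)}$.
\end{enumerate}
The structure is \textit{of type} $\bigoplus_{i\in S}\cC i$ if $\xi_{(i)}=0$ for all $i\notin S$. The type is \textit{strict} if no other component vanishes identically.

Our only tool is the contraction with $F$,
$$
\textstyle\Lambda\psi=\frac12\sum_i\psi(\varphi e_i,e_i,\dots).
$$
On two-forms $\Lambda=\langle\cdot,F\rangle$, so $\Lambda F=n$ and $\Lambda$ annihilates the anti-Hermitian ones. For a one-form $\alpha$, a two-form $\tau$ and a horizontal two-form $\sigma$, expanding the wedge products gives the familiar rules
\begin{gather}
\Lambda(\alpha\wedge F)=(n-1)\alpha+\alpha(\zeta)\eta,\qquad
\Lambda(\eta\wedge\tau)=\langle\tau,F\rangle\eta,\label{three}\\
\Lambda(\sigma\wedge F)=(n-2)\sigma+\langle\sigma,F\rangle F.\label{four}
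\end{gather}
As $n>1$, the map $\alpha\mapsto\Lambda(\alpha\wedge F)$ is injective.

\section{Exterior derivatives of the forms $\eta$ and $F$}

The next lemma is pointwise linear algebra. It restates the conditions on the type in terms of $d\eta$ and $dF$ (compare \cite[Section 5]{MC1}).

\begin{lemma}\label{dictionary}
Every almost contact metric structure satisfies
\begin{equation}\label{deta}
d\eta=aF+2B_7+2B_{10}+\beta\wedge\eta.
\end{equation}
Moreover:
\begin{enumerate}
\item[$(a)$] if $\xi_{(4)}=0$, then $\Lambda\,dF=\Lambda(f\eta\wedge F)$;
\item[$(b)$] if $\xi_{(10)}=0$, then $dF=f\eta\wedge F$ if and only if $\xi_{(i)}=0$ for $i=1,3,4,8,11$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $H$ the form $d\eta$ is twice the skew-symmetric part of $B$, and $\zeta\hook d\eta=\nabla_\zeta\eta=-\beta$. This is \eqref{deta}.

On $H$ the form $dF$ is the cyclic sum of $A$. By \eqref{mixed},
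$$
dF(\zeta,X,Y)=B(X,\varphi Y)-B(Y,\varphi X)+D(X,Y).
$$
The form $B_i(\cdot,\varphi\,\cdot)$ is symmetric for $i=6,7,9$ and skew-symmetric for $i=5,8,10$. Therefore
\begin{equation}\label{zetadF}
\zeta\hook(dF-f\eta\wedge F)=2B_8(\cdot,\varphi\,\cdot)+\bigl(2B_{10}(\cdot,\varphi\,\cdot)+D\bigr).
\end{equation}
The first summand is Hermitian and the second is anti-Hermitian. Together with the definition of $\cC2$, this proves (b).

Both summands in \eqref{zetadF} are annihilated by $\Lambda$, so the two sides of (a) agree on $\zeta$. On $H$ the right-hand side is zero, and
$$
\textstyle(\Lambda\,dF)(Z)=\frac12\sum_i\bigl(A(\varphi e_i,e_i,Z)-A(e_i,\varphi e_i,Z)\bigr)=-\sum_iA(e_i,e_i,\varphi Z),
$$
which vanishes when $\xi_{(4)}=0$.
\end{proof}

\section{Non-existence of types}

\begin{theorem}\label{main}
Let $M$ be a connected almost contact metric manifold of dimension $2n+1$.
\vspace{1mm}

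\noindent$(i)$ Suppose that $n>1$, that the structure is of type
$$
\cC1\oplus\cC2\oplus\cC3\oplus\cC5\oplus\cC6\oplus\cC8\oplus\cC9\oplus\cC{11}\oplus\cC{12},
$$
and that $\langle d\xi_\zeta\eta,F\rangle=0$. Then either $\xi_{(6)}=0$ on $M$, or $\xi_{(6)}$ is nowhere zero and the type is $\cC2\oplus\cC6\oplus\cC9\oplus\cC{12}$. In the second case $d(d^*F(\zeta))=d^*F(\zeta)\,\xi_\zeta\eta$, and $\xi_\zeta\eta$ is exact, hence closed.
\vspace{1mm}

\noindent$(ii)$ Suppose that $n>2$ and that the structure is of type $\cC2\oplus\cC5\oplus\cC7\oplus\cC9$, with $(\xi_{(5)},\xi_{(7)})\neq(0,0)$ at each point. Then the type is $\cC2\oplus\cC7\oplus\cC9$ or $\cC2\oplus\cC5\oplus\cC9$.
\end{theorem}

\begin{proof}
(i) By \eqref{deta}, $d\eta=aF+\beta\wedge\eta$. Differentiating,
\begin{equation}\label{key}
(da-a\beta)\wedge F+a\,dF+\eta\wedge d\beta=0.
\end{equation}
Apply $\Lambda$. The last term contributes $\langle d\beta,F\rangle\eta=0$, and Lemma \ref{dictionary}(a) allows us to replace $dF$ by $f\eta\wedge F$. Thus $\Lambda\bigl((da-a\beta+af\eta)\wedge F\bigr)=0$ and, by \eqref{three},
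\begin{equation}\label{ode}
da=a\,(\beta-f\eta).
\end{equation}
Along any path this is a homogeneous linear differential equation for $a$. Since $M$ is connected, $a$ vanishes everywhere or nowhere.

In the first case $\xi_{(6)}=0$. In the second, $\beta-f\eta=d\ln|a|$ is closed, so
$$
0=\langle d\beta-df\wedge\eta-f\,d\eta,F\rangle=-naf.
$$
Hence $f=0$ and $\beta=d\ln|a|$, and \eqref{key} becomes $dF=0$. So $\xi_{(5)}=0$, and Lemma \ref{dictionary}(b) gives $\xi_{(i)}=0$ for $i=1,3,8,11$.
\vspace{1mm}

(ii) By Lemma \ref{dictionary}, $dF=f\eta\wedge F$, and $d\eta=2B_7$ is horizontal and orthogonal to $F$. Differentiating the first equality,
\begin{equation}\label{key2}
df\wedge\eta\wedge F+f\,d\eta\wedge F=0.
\end{equation}
Restrict to $H$ and apply $\Lambda$. By \eqref{four},
\begin{equation}\label{product}
(n-2)\,f\,d\eta=0.
\end{equation}
The open sets $\{\xi_{(5)}\neq0\}$ and $\{\xi_{(7)}\neq0\}$ are therefore disjoint. They cover $M$, so one of them is empty.
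\end{proof}

Taking $\xi_{(12)}=0$ in (i), we obtain the following.

\begin{corollary}\label{cor}
On a connected manifold of dimension $2n+1$, $n>1$, consider a structure of type $\cC1\oplus\cC2\oplus\cC3\oplus\cC5\oplus\cC6\oplus\cC8\oplus\cC9\oplus\cC{11}$ with $\xi_{(6)}\neq0$ at some point. Then it is of type $\cC2\oplus\cC6\oplus\cC9$, and $d^*F(\zeta)$ is a non-zero constant.
\end{corollary}

In (ii) we have read the condition $(\xi_{(5)},\xi_{(7)})\neq(0,0)$ pointwise, as the proof in \cite{MC1} does. The next result is a supplement to the theorem. It shows that the condition can be dropped altogether, and it also covers $n=2$. It relies on the unique continuation theorem of Aronszajn, Krzywicki and Szarski \cite{AKS}, in this form: \textit{if a smooth form $\sigma$ on a connected Riemannian manifold satisfies $|d\sigma|+|d^*\sigma|\le c_K|\sigma|$ on each compact set $K$, with $c_K$ constant, and vanishes on a non-empty open set, then $\sigma=0$.}

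\begin{proposition}\label{extra}
On a connected manifold $M$ of dimension $2n+1$, $n>1$, consider a structure of type $\cC2\oplus\cC5\oplus\cC7\oplus\cC9$ with $\xi_{(7)}\neq0$ at some point. Then $d^*\eta$ is constant. If $n>2$, or if $M$ is compact without boundary, then $\xi_{(5)}=0$.
\end{proposition}

\begin{proof}
The closed form $\sigma=d\eta$ is horizontal, Hermitian and orthogonal to $F$. Diagonalising it in a unitary basis gives the usual formula
$$
(n-2)!\,{*\sigma}=\pm\,\sigma\wedge F^{n-2}\wedge\eta.
$$
Since $\eta\wedge dF=0$, we get $(n-2)!\,d{*\sigma}=\pm\,\sigma\wedge\sigma\wedge F^{n-2}$. So $|d^*\sigma|\le c\,|\sigma|^2$ with $c$ depending only on $n$, and by unique continuation $d\eta\neq0$ on a dense set.

The interior product of \eqref{key2} with $\zeta$ gives $(df-h\eta)\wedge F=0$, where $h=df(\zeta)$. Hence $df=h\eta$ by \eqref{three}. Differentiating and restricting to $H$, we find $h\,d\eta=0$. Thus $h=0$ and $f$ is constant. This constant is zero for $n>2$ by \eqref{product}, and for compact $M$ because $\int_Md^*\eta=0$.
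\end{proof}

\begin{remark}\label{count}
Let $n>2$, and label the strict types by subsets $S$ of $\{1,\dots,12\}$. Corollary \ref{cor} excludes the $2^7-2^2=124$ sets with $6\in S\subseteq\{1,2,3,5,6,8,9,11\}$ and $S\not\subseteq\{2,6,9\}$. Proposition \ref{extra} excludes the four sets with $\{5,7\}\subseteq S\subseteq\{2,5,7,9\}$. The total is $128$. The figure $132$ in \cite[Remark 4.3]{MC1} also counts the four sets with $6\in S\subseteq\{2,6,9\}$, which the theorem allows. Sasakian structures, for instance, have $S=\{6\}$.
\end{remark}

\section{An example}

Equation \eqref{product} is empty for $n=2$. In \cite[Lemma 3.1]{MC1} the corresponding term $d^*\eta\,(\xi_{(7)}\eta)$ appears without the factor $n-2$, which is how dimension five enters part (ii) of the theorem there. We now show that (ii) does fail in that dimension.

\begin{example}[Strict type $\cC5\oplus\cC7$ on $\mathbb R^5$]\label{five}
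Take coordinates $(x_1,y_1,x_2,y_2,t)$, put $u=x_1x_2+y_1y_2$, and define
\begin{gather*}
\zeta=\partial_t,\qquad \eta=dt+x_2\,dx_1+y_2\,dy_1,\\
\langle\cdot,\cdot\rangle=\eta\otimes\eta+e^t(dx_1^2+dy_1^2)+e^{t+u}(dx_2^2+dy_2^2).
\end{gather*}
An orthogonal frame of $H$ is
$$
X_1=\partial_{x_1}-x_2\partial_t,\quad Y_1=\partial_{y_1}-y_2\partial_t,\quad X_2=\partial_{x_2},\quad Y_2=\partial_{y_2}.
$$
Setting $\varphi Y_j=X_j$, $\varphi X_j=-Y_j$ and $\varphi\zeta=0$, we obtain an almost contact metric structure with
$$
F=e^t\,dx_1\wedge dy_1+e^{t+u}\,dx_2\wedge dy_2,\qquad
d\eta=dx_2\wedge dx_1+dy_2\wedge dy_1.
$$

The form $d\eta$ is horizontal, Hermitian, orthogonal to $F$ and nowhere zero. By \eqref{deta}, $\xi_{(7)}$ is nowhere zero and $\xi_{(6)}=\xi_{(10)}=\xi_{(12)}=0$. The symmetric part of $B$ is half the Lie derivative of the metric along $\zeta$, namely $\frac12\langle\cdot,\cdot\rangle_{|H}$. Hence $f=1$, so $\xi_{(5)}$ is nowhere zero, and $\xi_{(8)}=\xi_{(9)}=0$. Next, $\eta\equiv dt$ modulo $dx_1,dy_1$, and $\eta\equiv d(t+u)$ modulo $dx_2,dy_2$. It follows that
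$$
dF=\eta\wedge F,
$$
and Lemma \ref{dictionary}(b) gives $\xi_{(i)}=0$ for $i=1,3,4,11$. Thus the structure satisfies every hypothesis of Theorem \ref{main}(ii) except $n>2$, and it violates the conclusion.

Finally, $\xi_{(2)}$ vanishes as well. The brackets of the fields $X_j,Y_j$ are multiples of $\zeta$, so Koszul's formula computes $\langle\nabla_XY,Z\rangle$ on this frame just as for coordinate fields. The factor $e^t$ is annihilated by $X_2,Y_2$, and the factor $e^{t+u}$ by $X_1,Y_1$. At each point the computation is therefore that of a product of two surfaces in isothermal coordinates. Such a product is K\"ahler, so $A=0$, and the strict type is $\cC5\oplus\cC7$.
\end{example}

\end{document}
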